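\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of the Scaling Limit\\ for Internal Aggregation Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levine and Peres proved that internal DLA, rotor-router aggregation and the divisible sandpile, started from a bounded density on a fine lattice, all converge to one shape, described by an obstacle problem. We prove their theorem by a single argument that covers the three models at once. The dynamics enter through one inequality for test functions. Applied to the Green's function, it gives uniform convergence of the odometer. Applied to a decaying exponential, it excludes occupied sites outside the limit shape. The proof needs no regularity theory for the obstacle problem, no shape theorem for point sources, and no estimates of harmonic measure.
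\end{abstract}

\section{Introduction}

\subsection{Three Models and Their Common Limit}

Put one particle on each site of a finite set $X\subset\Z^d$, and one on each site of a second finite set $Y$. Let the surplus particles on $X\cap Y$ walk at random until they find vacant sites. The resulting occupied set is the \emph{smash sum} of Diaconis and Fulton \cite{DF}. It is one instance of a general procedure: start from a finite configuration of mass, and let sites holding more than one unit pass mass to their neighbors until no such site remains. We consider three rules for doing so, always in dimension $d\geq2$.

In \emph{internal DLA}, a site with at least two particles sends one of them to a uniformly chosen neighbor. In the \emph{rotor-router model}, it serves its $2d$ neighbors in a fixed cyclic order instead. In the \emph{divisible sandpile}, a site with mass greater than $1$ keeps one unit and splits the remainder evenly among its neighbors. The site that moves next may be chosen by any rule depending on the past, provided that every overfull site eventually moves. The sandpile may need infinitely many moves, and its final state is then defined as a limit. A site is \emph{occupied} if its final mass is $1$.

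The candidate for the limit shape comes from the \emph{odometer} $u(y)$, the total mass sent out of $y$. Let
\[ \Delta f(y)=\frac1{2d}\sum_{z\sim y}\big(f(z)-f(y)\big). \]
For the sandpile, $\Delta u$ is the final mass minus the initial mass. The final mass is at most $1$, and equals $1$ wherever $u>0$. These conditions form a discrete obstacle problem, whose continuum version is as follows. With $\omega_d$ the volume of the unit ball, put
\[ g(x)=\begin{cases}-\frac2\pi\log|x|,&d=2,\\[2pt] \frac{2}{(d-2)\omega_d}|x|^{2-d},&d\geq3,\end{cases}
\qquad\quad Gh(x)=\int_{\R^d}g(x-y)h(y)\,dy. \]
For a bounded, compactly supported density $\sigma\geq 0$, define the obstacle $\gamma(x)=-|x|^2-G\sigma(x)$ and its least superharmonic majorant
\begin{equation}\label{majorant}
s(x)=\inf\{f(x)\mid f\text{ is continuous and superharmonic on }\R^d,\ f\geq\gamma\}.
\end{equation}
The continuum odometer and the noncoincidence set are
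\[ U=s-\gamma,\qquad D=\{U>0\}. \]

Write $B(x,r)$ for the open Euclidean ball. For $X\subset\R^d$, let $X_\epsilon=\{x\mid B(x,\epsilon)\subset X\}$ and $X^\epsilon=\{x\mid B(x,\epsilon)\cap X\neq\emptyset\}$. Given lattice spacings $\delta_n\downarrow0$ and sets $A_n\subset\delta_n\Z^d$, the notation $A_n\to X$ means that for each $\epsilon>0$
\begin{equation}\label{convergence}
X_\epsilon\cap\delta_n\Z^d\subset A_n\subset X^\epsilon\qquad\text{for all large }n.
\end{equation}
Let $Q=[-\frac12,\frac12)^d$. The following is the main theorem of Levine's thesis \cite[Theorem~1.1.2]{Levine}; it appears in his joint paper with Peres as \cite[Theorem~1.2]{LP10}.

\begin{theorem}\label{main}
Suppose that $\sigma:\R^d\to\Z_{\geq0}$ is bounded and almost everywhere continuous, and that $\{\sigma\geq1\}$ is the closure of a bounded open set $\Omega$. For $x\in\delta_n\Z^d$, let $\sigma_n(x)$ be the integer nearest to the average of $\sigma$ over $x+\delta_nQ$. Start each model from $\sigma_n$, with arbitrary initial rotors, and call the occupied sets $D_n$ (divisible sandpile), $R_n$ (rotor-router) and $I_n$ (internal DLA). Then
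\[ D_n\to D\cup\Omega\qquad\text{and}\qquad R_n\to D\cup\Omega. \]
If $\delta_n\leq1/\log n$, then also $I_n\to D\cup\Omega$ almost surely.
\end{theorem}

\begin{remark}
The hypothesis $\delta_n\leq1/\log n$ is the one stated in \cite{Levine}, while \cite{LP10} assumes $\delta_n\log n\downarrow0$. A failure probability of the form $e^{-c(\epsilon)/\delta_n}$, as in the outer estimate of \cite{Levine}, is summable under the second hypothesis, but need not be under the first. Our failure probability is smaller, and covers both.
\end{remark}

The proof uses only two properties of the initial data. Let $\sigma_n^\Box$ be the function on $\R^d$ equal to $\sigma_n(x)$ on $x+\delta_nQ$.
\begin{enumerate}
\item[(H1)] The $\sigma_n$ are uniformly bounded, take values in $\Z_{\geq0}$, and satisfy $\int\phi\,\sigma_n^\Box\to\int\phi\,\sigma$ for every continuous $\phi$.
\item[(H2)] $\{\sigma_n\geq1\}\to\Omega$ in the sense of (\ref{convergence}).
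\end{enumerate}
Both hold in Theorem~\ref{main}. Indeed, an integer-valued function is constant near each point of continuity, so $\sigma_n^\Box\to\sigma$ almost everywhere, and (H1) follows by dominated convergence. For (H2), note that $\sigma_n(x)\geq1$ if $x+\delta_nQ$ lies in $\Omega$, and $\sigma_n(x)=0$ if it misses $\bar\Omega$.

They also hold when $\sigma_n$ is the restriction of $\sigma=1_X+1_Y$ to the lattice and $\Omega=X\cup Y$, for bounded open sets $X,Y$ with null boundaries. So the proof gives the scaling limit of the smash sum \cite[Theorem~1.1.3]{Levine} as well. Oscillating data, such as a checkerboard of ones and twos with limit density $\frac32$, are allowed too.

\subsection{Earlier Work and Outline}

For a single point source, the limit shape was found by Lawler, Bramson and Griffeath \cite{LBG} for internal DLA, and by Levine and Peres \cite{LP09} for the other two models. The proof of Theorem~\ref{main} in \cite{Levine,LP10} treats the models in turn. The sandpile and rotor clusters are first confined by means of the point source theorems. The rotor odometer is compared with that of the sandpile by smoothing, coupling and the Harnack inequality. For internal DLA, the inner estimate adapts \cite{LBG}. The outer estimate combines a multiscale argument with the fact that the limit shape has a null boundary, which rests on regularity theory for the obstacle problem.

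We know of no other proof of the whole theorem. For one source, Duminil-Copin, Lucas, Yadin and Yehudayoff \cite{DLYY} deduce the outer estimate for internal DLA from the inner one without harmonic measure, by an iteration over shells. Darrow \cite{Darrow} obtains a rate of convergence for extended sources in the plane, and \cite{FHKS} carries the method of \cite{LP10} to the Sierpi\'nski gasket.

Our argument has three steps. Write $N=1/\delta_n$.
\begin{enumerate}
\item The odometer is within $N^{8/5}$ of the potential of the initial mass minus the final mass. Once rescaled, this potential nearly solves the \emph{continuum} obstacle problem, so it can be compared with $U$ straight from the definition (\ref{majorant}). This gives convergence of the odometer, and with it the inner estimate.
\item Away from $D\cup\Omega$, the maximum principle improves the bound on the odometer from $o(N^2)$ to $N^{8/5}$.
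\item One exponential test function shows that a macroscopic ball with no initial mass and so small an odometer has an unoccupied center.
\end{enumerate}
None of the tools listed above is needed, and neither is the abelian property.

Several ingredients have precedents. The rotor case of Lemma~\ref{basic} is the discrepancy estimate of Holroyd and Propp \cite{HP}; see also \cite{LP09}. Martingales built from discrete potentials were applied to internal DLA by Jerison, Levine and Sheffield \cite{JLS}. The closest relative of Lemma~\ref{potential} is in the work of Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} on centrally excited walks. They compare the local time with a potential generated by the range, and then locate the boundary by a separate crossing estimate. The comparison in the proof of Theorem~\ref{odometer} is an approximate form of the one in \cite[Lemma~3.2]{LP09}. Lemma~\ref{growth} is the usual nondegeneracy argument for obstacle problems \cite{Caffarelli}, used in discrete form in \cite{Levine,LP10}. Exponential weights like the one in Lemma~\ref{tentacle} are familiar from Agmon's decay estimates \cite{Agmon}. To our knowledge, the direct comparison with the continuum problem and the outer estimate by a single weight are new for these models.

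\section{Potential Theory Background}

This section collects the facts we quote and draws three elementary consequences. Throughout, $C$ denotes a constant that may change from line to line but does not depend on $n$, and $\|\cdot\|$ is the supremum norm. Statements involving $N=1/\delta_n$ are meant for large $n$.

\subsection{Continuous Potentials}

If $h$ is bounded and measurable with compact support, then $Gh$ is continuous and its distributional Laplacian is $-2d\,h$. A continuous function whose distributional Laplacian is nonpositive (respectively, zero) on an open set is superharmonic (respectively, harmonic) there. See \cite[Chapters 6, 9 and 10]{LL} for these facts and the maximum principle.

The first lemma turns weak convergence of densities into uniform convergence of potentials.

\begin{lemma}\label{weak}
Let $h_n$ be uniformly bounded measurable functions vanishing outside a ball $B$. If $\int h_n=0$, and $\int\phi\,h_n\to0$ for every continuous $\phi$, then $\|Gh_n\|\to0$.
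\end{lemma}

\begin{proof}
The function $Gh_n$ is harmonic outside $\bar B$, and tends to zero at infinity because $\int h_n=0$. By the maximum principle it suffices to bound it on $\bar B$. Split $g=\min(g,k)+(g-k)^+$. The second part contributes at most $\|h_n\|\int(g-k)^+$, which is small for large $k$, uniformly in $n$. For fixed $k$, the functions $\min(g(x-\cdot),k)$ with $x\in\bar B$ form a compact subset of $C(\bar B)$. The functionals $\phi\mapsto\int\phi\,h_n$ are uniformly bounded and tend to zero pointwise, hence uniformly on this subset.
\end{proof}

\subsection{Discrete Potentials}

Let $g_1$ be the Green's function of simple random walk on $\Z^d$ if $d\geq3$, and minus the potential kernel if $d=2$. Then $\Delta g_1=-1_{\{0\}}$, and by \cite[Theorems 4.3.1 and 4.4.4]{LawlerLimic} there is a constant $\kappa$, equal to zero if $d\geq 3$, such that
\begin{equation}\label{green}
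g_1(y)=g(y)+\kappa+O(|y|^{-d}).
\end{equation}
For a function $f$ on $\Z^d$, put $|\nabla f|(y)=\max_{z\sim y}|f(z)-f(y)|$. The gradient of $g$ is $O(|y|^{1-d})$ and $g$ is locally integrable, so (\ref{green}) gives, for all $y\in\Z^d$ and $\xi\in Q$,
\begin{gather}
|g_1(y)|\leq C(1+|y|)^{2-d}\log(2+|y|),\qquad |\nabla g_1|(y)\leq C(1+|y|)^{1-d},\label{greenbounds}\\
\Big|g_1(y)-\kappa-\int_Qg(y+\xi-\zeta)\,d\zeta\Big|\leq C(1+|y|)^{1-d}.\label{cell}
\end{gather}

We will sum these bounds over a cluster about which we know only its volume.

\begin{lemma}\label{sums}
If $h:\Z^d\to\R$ satisfies $\|h\|\leq C$ and $\sum|h|\leq CN^d$, then for every $z\in\Z^d$
\[ \sum_y\frac{|h(y)|}{(1+|y-z|)^p}\leq\begin{cases}CN^2,&p=d-2,\\ CN,&p=d-1,\\ C\log N,&p=2d-2.\end{cases} \]
\end{lemma}

\begin{proof}
The sites with $|y-z|\leq N$ contribute at most $C\sum_{1\leq k\leq N+1}k^{d-1-p}$. The others contribute at most $CN^{d-p}$.
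\end{proof}

For $h$ on $\Z^d$, let $h^\Box$ be the function on $\R^d$ equal to $h(y)$ on the \emph{cell} $(y+Q)/N$. If $h$ has finite support, let $G_1h(z)=\sum_yg_1(z-y)h(y)$, so that $\Delta G_1h=-h$. The next lemma compares $G_1$ with $G$.

\begin{lemma}\label{compare}
If $h$ is as in Lemma~\ref{sums}, has finite support, and satisfies $\sum h=0$, then
\[ \big\|N^{-2}(G_1h)^\Box-Gh^\Box\big\|\leq C/N. \]
\end{lemma}

\begin{proof}
We have $g(x/N)=N^{d-2}g(x)$ up to an additive constant, and constants cancel because $\sum h=0$. So for $z\in\Z^d$ and $\xi\in Q$,
\[ Gh^\Box\Big(\frac{z+\xi}N\Big)=N^{-2}\sum_yh(y)\Big(\kappa+\int_Qg(z-y+\xi-\zeta)\,d\zeta\Big). \]
Now apply (\ref{cell}) and Lemma~\ref{sums} with $p=d-1$.
\end{proof}

\section{Basic Estimate}\label{basicsection}

This section contains everything we need to know about the dynamics. Fix one of the three models, assume (H1) and (H2), and rescale the lattice to $\Z^d$. Write $\eta(y)=\sigma_n(\delta_ny)$ for the initial mass, so that $\eta^\Box=\sigma_n^\Box$. Write $\nu$ for the final mass, $u$ for the odometer, and $A=\{\nu=1\}$ for the occupied set. All of these depend on $n$.

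\begin{lemma}\label{dynamics}
The odometer is finite (almost surely, for internal DLA), and the following hold.
\begin{enumerate}
\item[(i)] $0\leq\nu\leq1$ and $\sum\nu=\sum\eta\leq CN^d$.
\item[(ii)] $A$ contains every site where $\eta\geq1$ or $u>0$.
\item[(iii)] Each site of $A$ is joined to the support of $\eta$ by a path in $A$.
\item[(iv)] The supports of $\eta$, $\nu$ and $u$, and all their neighbors, lie in $\Lambda=\{y\in\Z^d\mid|y|\leq N^{d+1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a site full if it holds mass at least $1$. Only full sites emit mass, and a full site stays full. A site outside the support of $\eta$ first receives mass from a full neighbor, which held mass earlier. By induction on time, every site holding mass is joined to the support of $\eta$ by a path whose remaining sites are full. At most $\sum\eta\leq CN^d$ sites ever become full, so all mass stays within distance $CN^d$ of the origin.

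A site with $u=\infty$ would send infinite mass to each neighbor (almost surely, for internal DLA). Then $u$ would be infinite at each neighbor, and so everywhere, which is impossible. Thus $u$ is finite and the mass converges. The limit is at most $1$ because overfull sites eventually move. Statements (i)--(iv) follow.
\end{proof}

The sandpile satisfies $\Delta u=\nu-\eta$. The particle models satisfy this equation only in a weak sense, and we measure the error against a test function $f:\Z^d\to\R$. Put
\[ \Err(f)=\sum_yf(y)\big(\nu(y)-\eta(y)\big)-\sum_yu(y)\Delta f(y),\qquad
\Var(f)=\sum_{y\in A}\Big(u(y)\,|\nabla f|(y)^2+2d\,|\nabla f|(y)\Big). \]

\begin{lemma}\label{basic}
Fix $f:\Z^d\to\R$. For the divisible sandpile and the rotor-router model, $\Err(f)\leq\Var(f)$. For internal DLA,
\[ \PP\big(\Err(f)>\Var(f)+t\big)\leq e^{-t},\qquad t>0. \]
\end{lemma}

\begin{proof}
Let $F(y,z)$ be the total mass sent from $y$ to its neighbor $z$. Each unit of mass so moved changes the $f$-weighted total mass by $f(z)-f(y)$. Hence
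\[ \Err(f)=\sum_{y\in A}\sum_{z\sim y}\Big(F(y,z)-\frac{u(y)}{2d}\Big)\big(f(z)-f(y)\big). \]
The first factor is zero for the sandpile, and at most $1$ in absolute value for the rotor-router model. This settles those two cases.

For internal DLA, number the moves $1,\ldots,T$ in the order they occur, and let move $k$ go from $Y_k$ to $Z_k$. Then
\[ \Err(f)=\sum_{k=1}^T\xi_k,\qquad \xi_k=f(Z_k)-f(Y_k)-\Delta f(Y_k). \]
Given the earlier moves and $Y_k$, the variable $\xi_k$ has mean zero and ranges in an interval of length $2a_k$, where $a_k=|\nabla f|(Y_k)$. By Hoeffding's lemma \cite{Hoeffding}, such a variable has $\EE e^{\xi_k}\leq e^{a_k^2/2}$. Therefore
\[ M_k=\exp\sum_{j\leq k\wedge T}(\xi_j-a_j^2) \]
is a positive supermartingale with $M_0=1$, and $\EE M_T\leq1$ by Fatou's lemma. Since $\sum_ja_j^2=\sum_yu(y)|\nabla f|(y)^2\leq\Var(f)$, Markov's inequality completes the proof.
\end{proof}

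We use two kinds of test function. Set
\[ \ell=N^{9/10},\qquad K=N^{1/6}, \]
and for $z\in\Z^d$ define
\[ g_z(y)=g_1(z-y),\qquad f_z(y)=K\exp\big(-|y-z|_1/\ell\big), \]
where $|y|_1=\sum_i|y_i|$. Call the $n$-th aggregate \emph{good} if
\begin{equation}\label{good}
\Err(f)\leq\Var(f)+N\log N\qquad\text{for all }f\in\big\{N^{-1/2}g_z,\ -N^{-1/2}g_z,\ f_z\ \big|\ z\in\Lambda\big\}.
\end{equation}

\begin{lemma}\label{allgood}
Sandpile and rotor-router aggregates are always good. If $\delta_n\leq1/\log n$, then almost surely the internal DLA aggregate is good for all large $n$.
\end{lemma}

\begin{proof}
The first claim is immediate from Lemma~\ref{basic}. For internal DLA, the same lemma and a union bound show that (\ref{good}) fails with probability at most
\[ CN^{d(d+1)}e^{-N\log N}\leq e^{-2N}\leq n^{-2} \]
for large $n$, since $N\geq\log n$. Apply the Borel--Cantelli lemma.
\end{proof}

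From now on we fix a sequence of aggregates that are good for all large $n$. The rest of the proof is deterministic, and the same for all three models.

\section{Convergence of Odometers}

The goal of this section is the following result.

\begin{theorem}\label{odometer}
The function $U$ is bounded and continuous, and $N^{-2}u^\Box\to U$ uniformly on $\R^d$.
\end{theorem}

Let $w=G_1(\eta-\nu)$. This function satisfies
\begin{equation}\label{lapw}
\Delta w=\nu-\eta
\end{equation}
exactly. We first show that it is close to the odometer.

\begin{lemma}\label{potential}
We have $\|u-w\|\leq CN^{3/2}(\log N)^2$ and $\|u\|\leq CN^2\log N$.
\end{lemma}

\begin{proof}
Let $m=\max_\Lambda|u-w|$, which is finite. Outside $\Lambda$ the function $u-w$ is harmonic. It tends to zero at infinity, by (\ref{greenbounds}) and $\sum(\eta-\nu)=0$. So $\|u-w\|=m$ by the maximum principle. Also, (\ref{greenbounds}) and Lemma~\ref{sums} with $p=d-2$ give $|w|\leq CN^2\log N$ on $\Lambda$, whence
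\begin{equation}\label{apriori}
\|u\|\leq CN^2\log N+m.
\end{equation}

Since $\Delta g_z=-1_{\{z\}}$, we have $\Err(g_z)=u(z)-w(z)$. By (\ref{greenbounds}) and Lemma~\ref{sums} applied to $1_A$,
\[ \Var(\pm N^{-1/2}g_z)\leq CN^{-1}\|u\|\log N+CN^{1/2}. \]
Insert this in (\ref{good}), multiply by $N^{1/2}$, and use (\ref{apriori}):
\[ m\leq CN^{-1/2}(\log N)\big(N^2\log N+m\big)+CN^{3/2}\log N. \]
For large $N$ the coefficient of $m$ on the right is below $\frac12$. This gives the first bound, and (\ref{apriori}) gives the second.
\end{proof}

To prove the theorem we compare $U$ with the continuum potential of $\sigma-\nu^\Box$. The total masses of $\sigma$ and $\nu^\Box$ may differ slightly, which matters in the plane because $g$ is unbounded at infinity. We therefore begin with a small correction to $\nu^\Box$ on the cells that are not full.

\begin{proof}[Proof of Theorem~\ref{odometer}]
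Fix a ball $B$ that contains the supports of $\sigma$ and of every $\eta^\Box$, and has volume at least $1+\sup_n\int\eta^\Box$. Then $\int_B(1-\nu^\Box)\geq1$. Put
\[ \mu=\nu^\Box+\theta_n(1-\nu^\Box)1_B,\qquad \theta_n=\frac{\int(\sigma-\eta^\Box)}{\int_B(1-\nu^\Box)}. \]
By (H1) we have $\theta_n\to0$. So for large $n$ we have $\mu\leq1$ everywhere, and $\mu=1$ on the cells of $A$. Let $W=G(\sigma-\mu)$. Then
\[ W=G(\eta-\nu)^\Box+Gh_n,\qquad h_n=\sigma-\eta^\Box-\theta_n(1-\nu^\Box)1_B. \]
The functions $h_n$ satisfy the hypotheses of Lemma~\ref{weak}. Together with Lemmas~\ref{compare} and~\ref{potential}, this shows that
\[ \epsilon_n:=\|W-N^{-2}u^\Box\|\to0. \]
Let $O$ be the interior of the union of the closed cells of $A$, a bounded open set. Recall that $u\geq0$, that $u=0$ off $A$, and that $W$ is continuous. Hence
\begin{equation}\label{almost}
W\geq-\epsilon_n\ \text{ on }\R^d,\qquad W\leq\epsilon_n\ \text{ off }O.
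\end{equation}

The continuous function $S=\gamma+W=-|x|^2-G\mu$ has distributional Laplacian $2d(\mu-1)$. It is therefore superharmonic on $\R^d$ and harmonic on $O$. By (\ref{almost}), the function $S+\epsilon_n$ is admissible in (\ref{majorant}), so $s\leq S+\epsilon_n$.

Conversely, let $f$ be admissible in (\ref{majorant}). Off $O$ we have $f-S\geq\gamma-S=-W\geq-\epsilon_n$. On $O$ the function $f-S$ is superharmonic, so the same lower bound holds there. Taking the infimum over $f$ gives $s\geq S-\epsilon_n$.

Thus $\|U-W\|=\|s-S\|\leq\epsilon_n$, and so $\|U-N^{-2}u^\Box\|\leq2\epsilon_n$. The first inequality exhibits $U$ as a uniform limit of continuous functions. The second shows that $U$ is bounded.
\end{proof}

\section{Convergence of Domains}

By Lemma~\ref{allgood}, Theorem~\ref{main} will follow once we show that $\delta_nA\to D\cup\Omega$ along our good sequence. We begin with a lemma used in both halves of the proof. It says that where there is no initial mass, an odometer that grows less than quadratically must be very small. Balls centered at lattice sites are understood as subsets of $\Z^d$.

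\begin{lemma}\label{growth}
For all large $n$, the following holds for every $z\in\Z^d$ and $r>0$. If $\eta=0$ on $B(z,r)$ and $u\leq r^2$ on $B(z,r+1)$, then $u(z)\leq N^{8/5}$.
\end{lemma}

\begin{proof}
We may assume $z\in A$, since otherwise $u(z)=0$. By (\ref{lapw}), the function $\phi(y)=w(y)-|y-z|^2$ is harmonic on $\Gamma=A\cap B(z,r)$. So $\phi(z)\leq\phi(y)$ for some $y\notin\Gamma$ adjacent to $\Gamma$. Either $y\notin A$ and $u(y)=0$, or else $r\leq|y-z|<r+1$ and $u(y)\leq r^2$. In both cases $u(y)\leq|y-z|^2$, so $\phi(y)\leq\|u-w\|$. Therefore
\[ u(z)\leq\phi(z)+\|u-w\|\leq2\|u-w\|, \]
which is at most $N^{8/5}$ for large $n$ by Lemma~\ref{potential}.
\end{proof}

\subsection{Inner Estimate}

The inner estimate is a compactness argument, so we first check that the limit shape is bounded.

\begin{lemma}\label{bounded}
The set $D$ is open and bounded.
\end{lemma}

\begin{proof}
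It is open because $U$ is continuous. Choose $R>0$ with $R^2>\|U\|$, let $\dist(x,\Omega)>R+1$, and let $z$ be the site whose cell contains $x$. For large $n$ we have $\eta=0$ on $B(z,RN)$ by (H2), and $u\leq R^2N^2$ everywhere by Theorem~\ref{odometer}. Lemma~\ref{growth} gives $u(z)\leq N^{8/5}$. Hence $U(x)=\lim N^{-2}u(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, Inner Estimate]
Fix $\epsilon>0$. The set $(D\cup\Omega)_\epsilon$ is compact by Lemma~\ref{bounded}. It is covered by the increasing open sets
\[ \{U>1/j\}\cup\{x\mid\dist(x,\Omega^c)>1/j\},\qquad j\geq1, \]
and so lies in one of them. Let $n$ be large and $\delta_nz\in(D\cup\Omega)_\epsilon$. If $U(\delta_nz)>1/j$, then $u(z)>0$ by Theorem~\ref{odometer}. Otherwise $\delta_nz\in\Omega_{1/j}$, and $\eta(z)\geq1$ by (H2). In either case $z\in A$, by Lemma~\ref{dynamics}(ii).
\end{proof}

\subsection{Outer Estimate}

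A small odometer does not by itself exclude a long, thin arm of occupied sites. The next lemma excludes such arms by means of the test function $f_z$. Where $u$ is small, the terms of (\ref{good}) involving derivatives of $f_z$ can be absorbed into the left side. What remains is an upper bound on the $f_z$-weight of the cluster, which a single path ending at $z$ would already exceed.

\begin{lemma}\label{tentacle}
Fix $\epsilon>0$. For all large $n$, the following holds for every $z\in\Z^d$. If $\eta=0$ and $u\leq N^{8/5}$ on $B(z,\epsilon N)$, then $z\notin A$.
\end{lemma}

\begin{proof}
Suppose that $z\in A$. Then $z\in\Lambda$, so (\ref{good}) applies to $f=f_z$. A lattice step multiplies $f$ by $e^{\pm1/\ell}$, and of the two steps along any one axis, at least one decreases $f$. Hence
\[ |\nabla f|\leq(e^{1/\ell}-1)f\leq\frac{2f}{\ell},\qquad \Delta f\leq\big(\cosh(1/\ell)-1\big)f\leq\frac f{\ell^2}. \]
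As $f\leq K$ and $K\geq1$, it follows that $\Delta f+|\nabla f|^2\leq5Kf/\ell^2$. Since $\nu\geq1_A$ and $u=0$ off $A$, inequality (\ref{good}) gives
\begin{equation}\label{weighted}
\sum_{y\in A}f(y)\leq\sum_yf(y)\eta(y)+\sum_{y\in A}f(y)\Big(\frac{5Ku(y)}{\ell^2}+\frac{4d}\ell\Big)+N\log N.
\end{equation}
Inside $B(z,\epsilon N)$ we have $\eta=0$, and the factor in parentheses is at most $5N^{-1/30}+4dN^{-9/10}\leq\frac12$. Outside this ball we have $f\leq K\exp(-\epsilon N^{1/10})$. By Lemmas~\ref{dynamics}(i) and~\ref{potential}, the sites outside the ball therefore contribute at most $CN^{d+2}\exp(-\epsilon N^{1/10})\leq1$ to the right side of (\ref{weighted}). We conclude that
\begin{equation}\label{upper}
\sum_{y\in A}f(y)\leq2N\log N+2.
\end{equation}

On the other hand, by Lemma~\ref{dynamics}(iii) there is a self-avoiding path in $A$ from $z$ to the support of $\eta$. It has at least $\epsilon N>\ell$ steps. Each of its first $\lfloor\ell\rfloor+1$ sites satisfies $|y-z|_1\leq\ell$, and hence $f(y)\geq K/e$. So
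\[ \sum_{y\in A}f(y)\geq\frac{K\ell}e=\frac{N^{16/15}}e, \]
which contradicts (\ref{upper}) for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, Outer Estimate]
Fix $\epsilon>0$, and let $z\in\Z^d$ satisfy $\delta_nz\notin(D\cup\Omega)^{3\epsilon}$. The following statements hold once $n$ exceeds a threshold that does not depend on $z$. By (H2), we have $\eta=0$ on $B(z,2\epsilon N)$. Since $U$ vanishes within distance $3\epsilon$ of $\delta_nz$, Theorem~\ref{odometer} gives $u\leq\epsilon^2N^2$ on $B(z,3\epsilon N)$. So Lemma~\ref{growth} applies with $r=\epsilon N$ at every site of $B(z,\epsilon N)$, and shows that $u\leq N^{8/5}$ on that ball. By Lemma~\ref{tentacle}, $z\notin A$. Thus $\delta_nA\subset(D\cup\Omega)^{3\epsilon}$ for all large $n$.
\end{proof}

\section{Further Questions}

The bound on $\sigma_n$ in (H1) excludes point sources. We have not reproved the sharper estimates of \cite{Levine} for a single source, nor its results on trees. Within the setting of Theorem~\ref{main}, the exponents in Section~\ref{basicsection} were chosen for convenience, and the argument leaves the following undecided.

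\begin{question}
How slowly may $\delta_n$ tend to zero if $I_n\to D\cup\Omega$ is to hold almost surely, for every $\sigma$ as in Theorem~\ref{main} and every coupling of the clusters $I_n$?
\end{question}

\end{document}
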